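\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
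\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}[Rem]{Example}

\title{Values of a noncommutative polynomial on the endomorphisms
of an infinite-dimensional vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vector space of countably infinite dimension over an algebraically closed field of characteristic $0$, and let $f$ be a noncommutative polynomial that is not composite. We characterize the endomorphisms of $V$ that differ from a value of $f$ by a finite-rank endomorphism: the only obstructions are finitely many divisibility conditions on Fredholm-type indices. For non-algebraic endomorphisms, we prove a local-global principle that describes the exact values of $f$. It follows that an arbitrary polynomial attains every endomorphism up to finite rank if and only if it attains the shift up to finite rank, and we decide when this happens in terms of the factorizations of the polynomials $f-\lambda$.
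\end{abstract}

\section{Introduction}

In what follows, $\F$ is an algebraically closed field of characteristic $0$ and $V$ is a vector space over $\F$ of countably infinite dimension. We fix a nonconstant element $f$ of the free algebra $R:=\F\langle x_1,\dots,x_g\rangle$. A \textbf{value} of $f$ is an endomorphism of the form $f(u_1,\dots,u_g)$. An \textbf{essential value} of $f$ is the sum of a value and of a finite-rank endomorphism. We call $f$ \textbf{composite} if $f=p(h)$ for some $h\in R$ and some $p\in\F[t]$ with $\deg p\geq 2$.

Our starting point is the work of de Seguins Pazzis on the expression $u_1+\dots+u_n$, where each $u_i$ is annihilated by a prescribed split polynomial of degree $2$. For $n=4$ every endomorphism has this form \cite{dSP4}. For $n=3$, he characterized the endomorphisms of this form, except among the finite-rank perturbations of scalars \cite{dSP3}. We ask the corresponding question for an arbitrary polynomial expression in unconstrained variables: which endomorphisms does it represent? The following results were known.
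\begin{itemize}
\item Every endomorphism of $V$ is a commutator \cite{Mesyan}. More generally, Vitas \cite{Vitas} proved that every nonzero multilinear polynomial is surjective on $\End(V)$.
\item For a general $f$ there are results of Waring type: by Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV}, every endomorphism is a linear combination of $14$ values. See \cite{BM} for a survey.
\item For groups the answer is complete. By results of Lyndon, Mycielski and Dougherty, a word represents every permutation of an infinite set if and only if it is not a proper power \cite{DM}.
\end{itemize}

The last result suggests that every noncomposite polynomial might be surjective. This is false. If $u_1u_2^2u_1$ has finite-dimensional kernel and cokernel, then so have $u_1$ and $u_2$, and the index of $u_1u_2^2u_1$ is even. Hence $x_1x_2^2x_1$ misses the shift, even up to finite rank. We shall prove that, for every noncomposite polynomial, obstructions of this kind are the only ones modulo finite rank, and that only finitely many of them occur.

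\section{Main results, and the strategy}

\subsection{Main results}

Let $u$ be an endomorphism, let $\lambda\in\F$, and put $w:=u-\lambda\id$. Set
$$\alpha_j:=\dim(\Ker w\cap\im w^j),\quad \beta_j:=\dim\frac{\im w^j}{\im w^{j+1}},\quad
n_j:=\dim\frac{\Ker w\cap \im w^{j-1}}{\Ker w\cap \im w^j}.$$
Thus $n_j$ is the number of Jordan cells of size $j$ for $\lambda$. It is also the dimension of the kernel of the surjection $\im w^{j-1}/\im w^j\to\im w^j/\im w^{j+1}$.

\begin{Def}
The \textbf{germ of order $c$} of $u$ at $\lambda$ is $(n_1,\dots,n_{c-1};\alpha_{c-1},\beta_{c-1})$.

Following Berkani \cite{Berkani}, we call $\lambda$ a \textbf{B-Fredholm point} of $u$ if $\alpha_j$ and $\beta_j$ are finite for some $j$. In that case $\ind(u-\lambda):=\alpha_j-\beta_j$ does not depend on such a $j$, and the set
$\Sigma(u,\lambda):=\{i: n_i\text{ is infinite}\}$ is finite.
\end{Def}

The endomorphism $w$ is \textbf{Fredholm}, that is, $\alpha_0$ and $\beta_0$ are finite, exactly when $\lambda$ is a B-Fredholm point with $\Sigma(u,\lambda)=\emptyset$. The \textbf{shift} is the multiplication by $t$ on $\F[t]$. It is Fredholm of index $-1$ at every $\lambda$.

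\begin{Def}
Assume that $f$ is not composite. Let $\cE$ be the set of all $\lambda\in\F$ for which $f-\lambda$ is a product of two nonconstant polynomials. It is finite, by Theorem \ref{bertini} below.

For $\lambda\in\F$, let $\mathcal C_\lambda$ be the smallest full subcategory of right $R$-modules that contains $R/(f-\lambda)R$ and is closed under finite direct sums, kernels and cokernels. We shall see that its objects have finite length in it. We denote by $d_\lambda$ the greatest common divisor of the Jordan--H\"older multiplicities of $R/(f-\lambda)R$ in $\mathcal C_\lambda$.
\end{Def}

Our main result describes all the essential values.

\begin{theo}\label{indextheo}
Assume that $f$ is not composite. There are positive integers $d(\lambda,\Sigma)$, indexed by the scalars $\lambda$ and the finite sets $\Sigma$ of positive integers, such that $u\in\End(V)$ is an essential value of $f$ if and only if
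$$d\bigl(\lambda,\Sigma(u,\lambda)\bigr)\ \text{ divides }\ \ind(u-\lambda)\quad\text{at every B-Fredholm point $\lambda$ of $u$.}$$
Moreover $d(\lambda,\emptyset)=d_\lambda$, and $d(\lambda,\Sigma)$ divides $d_\lambda$. One has $d(\lambda,\Sigma)=1$ for all $\lambda\notin\cE$, and for all but finitely many pairs $(\lambda,\Sigma)$.
\end{theo}

As a consequence, a single endomorphism tests surjectivity.

\begin{theo}\label{shifttheo}
For every nonconstant $f\in R$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item Every endomorphism of $V$ is an essential value of $f$.
\item The shift is an essential value of $f$.
\item $f$ is not composite, and $d_\lambda=1$ for all $\lambda\in\cE$.
\end{enumerate}
\end{theo}

An endomorphism is \textbf{algebraic} if it is annihilated by a nonzero polynomial. For the other endomorphisms we obtain a result with no error term.

\begin{theo}\label{localglobal}
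Assume that $f$ is not composite. There is an integer $c\geq 1$ with the following property. A non-algebraic $u\in\End(V)$ is a value of $f$ if and only if, for each $\lambda\in\cE$, some value of $f$ on a space of at most countable dimension has the same germ of order $c$ at $\lambda$ as $u$.
\end{theo}

We do not determine the exact values among the algebraic endomorphisms. For those we only obtain Theorem \ref{indextheo}, which says that they are all essential values.

\subsection{Notation and basic remarks}

We put $P:=\F[t]$, $K:=\F(t)$, $x_0:=1$ and $\mathfrak X:=\F x_1+\dots+\F x_g$. Unadorned tensor products are over $\F$. An endomorphism $u$ of $V$ turns it into a $P$-module $V^u$. Every left $R$-module is regarded as a $P$-module through $t\mapsto f$. Hence $u$ is a value of $f$ exactly when $V^u$ underlies an $R$-module, and a direct sum of values is a value. We write $C_j(\lambda):=P/(t-\lambda)^j$.

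We rely on two substantial results. The first is the free Bertini theorem.

\begin{theo}[Vol\v{c}i\v{c} \cite{Volcic}]\label{bertini}
If $f$ is not composite, then $f-\lambda$ is irreducible for all but finitely many $\lambda\in\F$.
\end{theo}

\begin{theo}[Makar-Limanov \cite{ML}; see also \cite{Kolesnikov}]\label{MLtheo}
There is a skew field $\A$, with $\F$ in its center, such that every nonconstant element of $R$ has a zero in $\A^g$.
\end{theo}

We also use the following standard facts. Submodules of free $R$-modules are free \cite{Cohn}. A nonzero element of $R$ is invertible at a generic tuple of large matrices \cite{Rowen}. A countably generated torsion-free module over a principal ideal domain is free if its finite-rank submodules are finitely generated (Pontryagin's criterion). A $P$-module with a nonzero annihilator is a direct sum of cyclic modules, and any finite number of Jordan cells can be split off a $P$-module as a direct summand \cite{Kaplansky}.

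\begin{Rem}\label{finiterem}
Adding or removing a finite-dimensional direct summand of $V^u$ does not affect whether $u$ is an essential value. Indeed, compression to a subspace of finite codimension induces an isomorphism of the endomorphism algebras modulo finite rank.
\end{Rem}

\subsection{Strategy, and structure of the article}

As in \cite{dSP3}, we work with the module $V^u$ and build a solution by exhausting the space step by step. However, an attempt to do so over $P$ runs into relations that are forced by the factorizations of $f-\lambda$. To account for them, we attach to $f$ an algebra $\Lambda$ of finite codimension in a matrix algebra $\Mat_m(P)$, together with a functor $L$ from $R$-modules to $\Lambda$-modules that refines restriction to $P$. The key result, Theorem \ref{extension}, states that every countably generated non-algebraic $\Lambda$-module of projective dimension at most $1$ comes from an $R$-module.

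The construction of $\Lambda$ combines classical ideas: the linearization of polynomials and the link between factorizations and invariant subspaces \cite{Cohn,HKV,Schrempf}, universal localization \cite{Schofield}, and the Razmyslov--Zubrilin method of absorbing traces into Capelli polynomials.

Section \ref{necsec} gives the necessary conditions. In Section \ref{ordersec} we construct $\Lambda$ and state Theorem \ref{extension}, from which the main results are derived in Section \ref{derivesec}. Section \ref{fpsec} contains degree estimates, and Theorem \ref{extension} is proved in Section \ref{extsec}. Section \ref{specialsec} treats special polynomials.

\section{Necessary conditions}\label{necsec}

\begin{lemma}\label{invariance}
If $u-u'$ has finite rank, then $u$ and $u'$ have the same B-Fredholm points, with the same sets $\Sigma$ and the same indices.
\end{lemma}

\begin{proof}
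Put $w=u-\lambda\id$ and $w'=u'-\lambda\id$. Each $w^j-w'^j$ has finite rank. Hence $Y:=\im w^j$ and $Y':=\im w'^j$ are commensurable, and so are $\Ker w$ and $\Ker w'$. Each of $\alpha_j,\beta_j,n_j$ is therefore finite for $u$ if and only if it is finite for $u'$. When $\alpha_j$ and $\beta_j$ are finite, their difference is the index of $w:Y\to Y$. With $Y_0:=Y\cap Y'\cap\Ker(w-w')$, this index is the sum of $\dim (Y\cap Y')/Y_0$ and of the index of $w:Y_0\to Y\cap Y'$. The latter expression is symmetric in $w$ and $w'$.
\end{proof}

\begin{prop}\label{compositeprop}
If $f$ is composite, then the shift is not an essential value of $f$.
\end{prop}

\begin{proof}
The endomorphism $u-t$ of $K\otimes V$ is injective, and the $K$-dimension of its cokernel is the torsion-free rank of $V^u$. The index over $K$ is invariant under finite-rank perturbations, so this rank is $1$ for every finite-rank perturbation of the shift. On the other hand, the rank of $V^{p(v)}$ is $\deg p$ times the rank of $V^v$.
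\end{proof}

From now on, $f$ is not composite.

\section{The order attached to $f$}\label{ordersec}

\subsection{Linearization}

A \textbf{representation} is a vector space $Y=Ye_0\oplus Ye_1$ with linear maps $a_0,\dots,a_g$ from $Ye_0$ to $Ye_1$, written on the right. It is \textbf{balanced} if $Ye_0$ and $Ye_1$ have the same finite dimension. The \textbf{pencil} of $Y$ on a left $R$-module $U$ is the map
$$Ye_0\otimes U\to Ye_1\otimes U,\qquad y\otimes v\mapsto\sum_{j=0}^g ya_j\otimes x_jv .$$
Its cokernel for $U=R$ is a right $R$-module, denoted by $Y^\natural$. In general its cokernel is $Y^\natural\otimes_RU$.

Write each $y\in R$ as $y=y(0)+\sum_{j\geq1}(\partial_jy)x_j$. Let $\cD$ be the span of the iterated derivatives $\partial_{j_1}\cdots\partial_{j_r}f$ with $r\geq1$. It contains $1$. Put $\cD_0:=\{y\in\cD:y(0)=0\}$ and $m:=2\dim\cD$. We define a representation $N$ by $Ne_0:=\bigl(\F(f-f(0))\oplus\cD_0\bigr)\otimes P$, by $Ne_1:=\cD\otimes P$, and by the $P$-linear maps
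$$ya_j:=\partial_jy\ \ (j\geq1),\qquad ya_0:=-y\ \ (y\in\cD_0),\qquad (f-f(0))a_0:=f(0)-t .$$
We identify $N$ with the space of rows of length $m$ over $P$, so that $e_0,e_1$ and the $a_j$ belong to $\Mat_m(P)$. We denote by $N'$ the space of columns, and we put $N_\lambda:=N/(t-\lambda)N$.

Consider the pencil of $N$ on $R$, a matrix over $R[t]$. Its block from $\cD_0$ to $\cD_0$ is triangular with diagonal $-1$. Its composite with the multiplication map $\cD\otimes R[t]\to R[t]$ vanishes on $\cD_0$ and sends $f-f(0)$ to $f-t$. Therefore
\begin{equation}\label{equiv}
\text{the pencil of $N$ is equivalent over $R[t]$ to }\operatorname{diag}(f-t,1,\dots,1).
\end{equation}
In particular $N^\natural\simeq R$, with $t$ acting as left multiplication by $f$, and $(N/pN)^\natural\simeq R/p(f)R$ for $p\in P$. These isomorphisms send $y\in\cD$ to its class.

\begin{lemma}\label{subreps}
Let $\lambda\in\F$.
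\begin{enumerate}[(a)]
\item If $\lambda\notin\cE$, then $N_\lambda$ has no balanced subrepresentation other than $0$ and $N_\lambda$.
\item If $Y_1\subsetneq Y_2$ are balanced subrepresentations of $N_\lambda$, then $(Y_2/Y_1)^\natural$ maps onto $R/qR$ for some nonconstant $q\in R$.
\item Such a quotient $Y_2/Y_1$ cannot occur for two different scalars $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\neq0$ be a balanced subrepresentation, and let $b$ be a nonzero element of least degree in $Ye_1\subset\cD$. We claim that $f-\lambda\in bR$ and $Ye_1=\cD\cap bR$.

Put $Y':=Ye_0\cap\cD_0$. Then $Y'$ and the spaces $\partial_jY'$ are included in $Ye_1$. Hence $b\notin Y'$, by minimality. Since $Y'$ has codimension at most $1$ in $Ye_0$, we get that $Ye_1=Y'\oplus\F b$ and that $Ye_0$ contains some $h=f-f(0)+y_0$ with $y_0\in\cD_0$. Every $y\in Y'$ equals $\sum_j(\partial_jy)x_j$, so $Ye_1\subset bR$ by induction on the degree. Thus $h=\sum_j(\partial_jh)x_j$ and $ha_0=f(0)-\lambda-y_0$ belong to $bR$, and so does their sum $f-\lambda$.

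Let $\cD'$ be the span of the iterated derivatives of $b$. The space $Ye_1+\cD'$ is stable under the $\partial_j$ and contains the $\partial_jh$. Hence $\cD=Ye_1+\cD'+\sum_j\partial_j\cD$, and by iterating we get $\cD=Ye_1+\cD'$. As $\cD'\cap bR=\{0\}$ for degree reasons, the claim follows.

If $Y\neq N_\lambda$, then $0<\deg b<\deg f$, which gives (a). For (b), let $b_1,b_2$ be attached to $Y_1,Y_2$, with $b_1:=f-\lambda$ if $Y_1=0$. By the claim $b_1=b_2q$ with $q$ nonconstant, and $(Y_2/Y_1)^\natural$ maps onto $b_2R/b_1R\simeq R/qR$.

For (c), view $\A$ as an $R$-module through a zero of $q$. The pencil of $Y_2/Y_1$ on $\A$ is a square matrix that is not surjective. If $Y_2/Y_1$ occurs for $\mu$, this matrix is a diagonal block in a block-triangular form of the pencil of $N_\mu$. By \eqref{equiv}, $f$ then takes the value $\mu$ at that zero of $q$, which determines $\mu$.
\end{proof}

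\subsection{Construction of the order}

For $X\in\Mat_n(\F)^g$ put $\Delta_X:=\det(f(X)-t)\in P$. Let $\Gamma_X$ be the algebra obtained from the path algebra on $e_0,e_1,a_0,\dots,a_g$ by universally adjoining the entries of an inverse of the pencil at $X$. Its right modules are the representations whose pencil on $\F^n$ is bijective, and every morphism of representations between them is $\Gamma_X$-linear. The submodules of a finite-dimensional $\Gamma_X$-module are its balanced subrepresentations.

Let $p\in P$ be nonzero, and choose $X$ with $\Delta_X$ coprime to $p$. By \eqref{equiv}, $N/pN$ is a $\Gamma_X$-module. Denote by $\Lambda_p$ the image of $\Gamma_X$ in $\Mat_m(P/p)$. It does not depend on $X$. Indeed, it is a balanced subrepresentation of $\Mat_m(P/p)=(N/pN)^m$ that contains $1$, so it includes the image of $\Gamma_{X'}$ for any other admissible $X'$.

\begin{lemma}\label{codim}
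\begin{enumerate}[(a)]
\item If $p$ and $q$ are coprime, then $\Lambda_{pq}=\Lambda_p\times\Lambda_q$.
\item If $p$ has no root in $\cE$, then $\Lambda_p=\Mat_m(P/p)$.
\item The codimension of $\Lambda_p$ in $\Mat_m(P/p)$ is bounded independently of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $\Lambda_{pq}$ projects onto both factors. If it were smaller than their product, then $\Lambda_p$ and $\Lambda_q$ would have a common simple module over $\Gamma_X$. It would be a composition factor of both faithful modules $N/pN$ and $N/qN$, contradicting Lemma \ref{subreps}(c).

(b) Let $\lambda\notin\cE$. By Lemma \ref{subreps}(a) and Burnside's theorem, $\Lambda_{t-\lambda}=\Mat_m(\F)$. The kernel of $\Lambda_{(t-\lambda)^2}\to\Lambda_{t-\lambda}$ is a sub-bimodule of $(t-\lambda)\Mat_m(\F)$. If it were zero, then $N/(t-\lambda)^2N\simeq N_\lambda^2$, whence $R/(f-\lambda)^2R\simeq(R/(f-\lambda)R)^2$. Tensoring with $\A$ at a zero of $f-\lambda$ would give $\A\simeq\A^2$. So the kernel is the whole bimodule. Taking products, we get (b) for all powers of $t-\lambda$, and (a) gives the general case.

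(c) Choose $X$ such that $\Delta_X$ has no root in $\cE$. By (a) and (b), we may assume $p$ coprime to $\Delta_X$. Put $O:=P[\Delta_X^{-1}]$ and let $\Gamma$ be the image of $\Gamma_X$ in $\Mat_m(O)$. By (a) and (b), $\Gamma$ spans $\Mat_m(K)$ over $K$, and the traces of its elements separate the points of a cofinite subset of $\F$. By L\"uroth's theorem, and since the characteristic is $0$, these traces generate the field $K$.

Let $O_1$ be an algebra generated by finitely many of them, with fraction field $K$, and let $O_2\subset O$ be its integral closure. There is a nonzero $s$ with $sO_2\subset O_1$. A birational morphism of smooth curves is an open immersion, so $O_2\to O/pO$ is surjective.

Let $\mathfrak J\subset\Gamma$ be the span of the values on $\Gamma$ of the Capelli polynomial
$$\operatorname{Cap}(y;z):=\sum_\sigma\operatorname{sgn}(\sigma)\,z_0y_{\sigma(1)}z_1\cdots y_{\sigma(m^2)}z_{m^2}.$$
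This polynomial is multilinear and is not an identity of $\Mat_m(K)$, so $K\mathfrak J=\Mat_m(K)$. Since it is alternating in $m^2$ variables,
$$m\tr(a)\operatorname{Cap}(y;z)=\sum_i\operatorname{Cap}(y_1,\dots,ay_i,\dots,y_{m^2};z),$$
whence $O_1\mathfrak J\subset\mathfrak J$. Thus $\Gamma$ includes $sO_2\mathfrak J$, which has the same image modulo $p$ as $sO\mathfrak J$. The latter has finite codimension in $\Mat_m(O)$.
\end{proof}

Hence we can fix $c\geq1$ such that $\Lambda_{(t-\lambda)^n}$ is the inverse image of $\Lambda_{(t-\lambda)^c}$ for all $\lambda\in\cE$ and $n\geq c$. We define
\begin{equation}\label{defLambda}
\Lambda:=\bigl\{a\in\Mat_m(P):\ (a\bmod(t-\lambda)^c)\in\Lambda_{(t-\lambda)^c}\text{ for all }\lambda\in\cE\bigr\}.
\end{equation}
Put $\tau:=\prod_{\lambda\in\cE}(t-\lambda)^c$, or $\tau:=t$ if $\cE$ is empty, and $Z:=\F[\tau]$. Then $\Lambda$ includes $\tau\Mat_m(P)$, it is free of finite rank over its central subring $Z$, and $\Lambda\otimes_Z\F(\tau)=\Mat_m(K)$. For $\Lambda$-modules, the words \emph{torsion} and \emph{rank} refer to $Z$.

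If $\tau$ divides $p$, then $\Lambda/p\Mat_m(P)=\Lambda_p$. So every finite-dimensional right $\Lambda$-module is a module over some $\Lambda_p$, and morphisms of representations between such modules are $\Lambda$-linear. By duality, the same holds for left modules. A simple right module $B$ is a composition factor of some $N_\lambda$. Hence $\dim B\leq m$, and $\tau$ acts on $B$ as a scalar $\tau_B$.

\begin{lemma}\label{split}
There are $b_j,b'_j\in e_1\Lambda e_0$ with $e_1=\sum_{j=1}^gb_ja_j$ and $e_0=\sum_{j=1}^ga_jb'_j$.
\end{lemma}

\begin{proof}
If $e_0\notin\sum_{j\geq1}a_j\Lambda$, then some simple right module $B$ contains a nonzero $y\in Be_0$ with $ya_j=0$ for all $j\geq1$. Since $B$ is a $\Gamma_X$-module for some $X$, we have $ya_0\neq0$. Then $y$ and $ya_0$ span a balanced subrepresentation, which must be $B$. This gives $B^\natural=0$, contradicting Lemma \ref{subreps}(b). For the other identity, one argues likewise with a simple left module and passes to its dual.
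\end{proof}

Let $\omega$ be the $\Lambda$-bimodule $\Hom_Z(\Lambda,Z)$. There is a nonzero $z\in Z$ such that, for every left $\Lambda$-module $X$:
\begin{enumerate}
\item[(Z1)] $z$ annihilates the kernel and the cokernel of the map $X\to\Hom_\Lambda(\omega,\omega\otimes_\Lambda X)$ that sends $x$ to $\varphi_x:w\mapsto w\otimes x$;
\item[(Z2)] multiplication by $z$ on $X$ factors through $\Lambda\otimes_ZX$.
\end{enumerate}
Indeed, the trace form identifies $\omega$ with a sub-bimodule of $\Mat_m(K)$. Choose nonzero $z_1\in Z\cap\omega$ and $z_2\in Z$ with $z_2\omega\subset\Lambda$. Then $\varphi\mapsto(z_2\otimes1)\varphi(z_1)$ inverts the map in (Z1) up to the factor $z_1z_2$. For (Z2), clear the denominators in a separability idempotent of $\Mat_m(K)$ over $\F(\tau)$.

\begin{lemma}\label{projcrit}
Let $H$ be a countably generated left $\Lambda$-module. Assume that $\Tor_1^\Lambda(B,H)=0$ for every simple $B$, and that the finite-rank $Z$-submodules of $H$ are finitely generated. Then $H$ is projective.
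\end{lemma}

\begin{proof}
For nonzero $p\in Z$ we have $\Tor_1^\Lambda(\Lambda/p\Lambda,H)=0$, so $H$ is torsion-free. It is therefore free over $Z$, and $z$ annihilates $\Ext^1_\Lambda(H,-)$ by (Z2). The assumption on $\Tor_1$ also shows that $H/zH$ is projective over the finite-dimensional algebra $\Lambda/z\Lambda$. Let $H'$ be the kernel of a map from a free module onto $H$. Then $\Ext^1_\Lambda(H,H'/zH')=\Ext^1_{\Lambda/z\Lambda}(H/zH,H'/zH')=0$, so $z$ acts surjectively on $\Ext_\Lambda^1(H,H')$. Hence that group vanishes.
\end{proof}

\subsection{From $\Lambda$-modules to $R$-modules, and back}

For a left $\Lambda$-module $X$ and a right $R$-module $T$, define
$$\Psi:T\otimes e_1X\to T\otimes e_0X,\qquad \eta\otimes x\mapsto\sum_{j=0}^g\eta x_j\otimes a_jx .$$
Its cokernel for $T=R$ is a left $R$-module $J(X)$. In general its cokernel is $T\otimes_RJ(X)$. By \eqref{equiv}, $J(N')\simeq R$, with $t$ acting as right multiplication by $f$.

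By Lemma \ref{split}, the map $x\mapsto(a_jx)_{j\geq1}$ is injective on $e_1X$. So, for $T=R$, the map $\Psi$ raises the degree by exactly one. It follows that $J$ is exact. For the degree filtration on $J(X)$, the part of degree $0$ is $e_0X$, and multiplication $\mathfrak X\otimes\gr_k\to\gr_{k+1}$ is bijective for $k\geq1$. In particular $J$ is faithful.

A finitely generated $X$ has a submodule of finite codimension isomorphic to some $N'^r$. Hence $J(X)$ is then finitely presented.

The symmetric statements hold for the functor $Y\mapsto Y^\natural$ on right $\Lambda$-modules. For $T=Y^\natural$, we denote by $T_k$ the space of elements of degree at most $k$. Then $\bigoplus_{k\geq1}\gr_kT$ is a free right $R$-module.

\begin{lemma}\label{full}
Let $X_0$ and $X$ be left $\Lambda$-modules. The map $\Hom_\Lambda(X_0,X)\to\Hom_R(JX_0,JX)$ is
\begin{enumerate}[(a)]
\item bijective if $X_0$ is finite-dimensional;
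\item injective with torsion-free cokernel if $X_0$ is finitely generated and torsion-free, where $Z$ acts through $X_0$.
\end{enumerate}
The same holds for right modules and $\natural$.
\end{lemma}

\begin{proof}
(a) Let $\psi:JX_0\to JX$ be $R$-linear, and let $k$ be the greatest degree in $\psi(e_0X_0)$. For $y\in e_1X_0$ we have $\sum_{j\geq0}x_j\psi(a_jy)=0$. If $k\geq1$, this forces $\deg\psi(a_jy)<k$ for all $j\geq1$. That is absurd, since these $a_jy$ span $e_0X_0$ by Lemma \ref{split}. So $\psi(e_0X_0)\subset e_0X$.

Now $\sum_jx_j\otimes\psi(a_jy)$ is in the image of $\Psi$ and has degree at most $1$. Hence it equals $\Psi(1\otimes\psi'(y))$ for a unique $\psi'(y)\in e_1X$. The pair $(\psi,\psi')$ is a linear map $X_0\to X$ that commutes with the $e_i$ and the $a_j$. Its image lies in a finitely generated submodule $X_1$. It is $\Lambda$-linear modulo $pX_1$ for every nonzero $p\in Z$, and hence it is $\Lambda$-linear.

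(b) Assume that $\psi\circ J(p)=J(\varphi)$ with $p\in Z$ nonzero. The pushout $X_1$ of $p:X_0\to X_0$ and $\varphi:X_0\to X$ is an extension of $X_0/pX_0$ by $X$. The pair $(\psi,\id)$ defines a retraction $JX_1\to JX$. By (a), the associated section $J(X_0/pX_0)\to JX_1$ comes from a $\Lambda$-linear section. So the retraction, and hence $\psi$, comes from a $\Lambda$-linear map.
\end{proof}

Consider the $(\Lambda,R)$-bimodule $\bL:=\Lambda^\natural$. We have $Y^\natural=Y\otimes_\Lambda\bL$, so $\bL$ is flat over $\Lambda$. The inclusions $\tau\Mat_m(P)\subset\Lambda\subset\Mat_m(P)$ give
\begin{equation}\label{sandwich}
\tau(f)R^m\subset\bL\subset R^m .
\end{equation}
Thus $\bL$ is a free right $R$-module, of finite rank since it is finitely presented. It is also free over $Z$, so it is projective over $\Lambda$ by Lemma \ref{projcrit}. With $\bL^*:=\Hom_R(\bL,R)$, define
$$L(U):=\bL\otimes_RU=\Hom_R(\bL^*,U),\qquad I(X):=\bL^*\otimes_\Lambda X,\qquad S:=LI(\Lambda).$$
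The functor $L$ is exact and $I$ is its left adjoint. As a left $\Lambda$-module, $S$ is a finite direct sum of copies of $\bL$. For a right $\Lambda$-module $Y$,
\begin{equation}\label{restrict}
Y\otimes_\Lambda L(U)=Y^\natural\otimes_RU;\qquad\text{in particular } N\otimes_\Lambda L(U)\simeq U\text{ as $P$-modules.}
\end{equation}
By Lemma \ref{full}(b),
\begin{equation}\label{unitY}
Y\to Y\otimes_\Lambda S=\Hom_R(\bL,Y^\natural)\quad\text{is injective with torsion-free cokernel.}
\end{equation}

The pencil of $\Lambda$ on $R$ is a free resolution of $\bL$ over $Z\otimes R$, and its dual is the map $\Psi$ for $X=\omega$. Hence $J(\omega)=\Ext^1_{Z\otimes R}(\bL,Z\otimes R)$. Computing this group with the resolution $\tau\otimes1-1\otimes\tau:Z\otimes\bL\to Z\otimes\bL$, we obtain an isomorphism of bimodules $J(\omega)\simeq\bL^*$. Therefore
$$I(X)=J(\omega\otimes_\Lambda X),$$
and the unit $X\to LI(X)=\Hom_R(J\omega,J(\omega\otimes_\Lambda X))$ sends $x$ to $J(\varphi_x)$.

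We can now state the key result.

\begin{theo}[Extension theorem]\label{extension}
Let $G$ be a countably generated left $\Lambda$-module of projective dimension at most $1$, which is not annihilated by a nonzero element of $Z$. Then $G\simeq L(U)$ for some $R$-module $U$. In particular, the $P$-module $N\otimes_\Lambda G$ underlies an $R$-module.
\end{theo}

\section{Deriving the main results from Theorem \ref{extension}}\label{derivesec}

\subsection{Proof of Theorem \ref{localglobal}}

Only the sufficiency needs a proof. For $\lambda\in\cE$, let $U_\lambda$ be an $R$-module of at most countable dimension with the same germ of order $c$ at $\lambda$ as $u$. Apply $L$ to a free resolution of $U_\lambda$ of length one, and add the identity of $\Lambda^{(\N)}$. By the Eilenberg swindle, we get an injective map $h_\lambda:\Lambda^{(\N)}\to\Lambda^{(\N)}$ with cokernel $L(U_\lambda)$. By \eqref{restrict}, $N\otimes_\Lambda h_\lambda$ is a free resolution of the $P$-module $U_\lambda$. It is a matrix over $P$ whose $m\times m$ blocks lie in $\Lambda$. Let $h:P^{(\N)}\to P^{(\N)}$ be a free resolution of $V^u$. We are free to add an identity of countable rank to all these matrices.

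Put $A:=P/(t-\lambda)^c$. Every $A$-module is a direct sum of cyclic ones. By using a minimal presentation of the cokernel, one sees that every map between free $A$-modules is a direct sum of maps of the types
$$(t-\lambda)^j:A\to A\quad(0\leq j<c),\qquad A\to0,\qquad 0\to A .$$
For the reduction of $h$, the kernel and cokernel are those of $(u-\lambda\id)^c$. So the multiplicities of these types, apart from $j=0$, are the entries of the germ. Hence, after adding identities, $h$ and $N\otimes_\Lambda h_\lambda$ are equivalent modulo $(t-\lambda)^c$.

By the Chinese remainder theorem, one pair of automorphisms modulo $\prod_{\lambda\in\cE}(t-\lambda)^c$ realizes all these equivalences. After adding identities once more, this pair lifts to a pair of automorphisms over $P$. Indeed,
$$\theta\oplus\id\oplus\id\oplus\cdots=(\theta\oplus\theta^{-1}\oplus\theta\oplus\cdots)(\id\oplus\theta\oplus\theta^{-1}\oplus\cdots),$$
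and $\theta\oplus\theta^{-1}$ is a product of block-unitriangular matrices.

By \eqref{defLambda}, $V^u$ thus has a free resolution whose blocks lie in $\Lambda$. That matrix defines an injective endomorphism of $\Lambda^{(\N)}$, whose cokernel $G$ satisfies $N\otimes_\Lambda G\simeq V^u$. Since $u$ is not algebraic, Theorem \ref{extension} applies to $G$. \qed

\subsection{A supply of values}

\begin{lemma}\label{supply}
The following $P$-modules underlie $R$-modules:
\begin{enumerate}[(a)]
\item $C_j(\lambda)^{(\N)}$, for all $j\geq1$ and $\lambda\in\F$;
\item $P^m$ and $(P[\tau^{-1}]/P)^m$.
\end{enumerate}
At $\lambda\in\cE$, the germs of the modules in (b) are $(0,\dots,0;0,m)$ and $(0,\dots,0;m,0)$.
\end{lemma}

\begin{proof}
(a) Choose $X,X'\in\A^g$ with $f(X)=\lambda$ and $f(X')=\lambda+1$. In $\A[\varepsilon]$ we have $f(X+\varepsilon(X'-X))-\lambda=\varepsilon^rq$, where $r\geq1$ and $q$ has a nonzero constant term. On the resulting $R$-module $\A[\varepsilon]/(\varepsilon^{rj})$, the endomorphism $w=f-\lambda$ satisfies $\Ker w=\im w^{j-1}$. So this module is free over $C_j(\lambda)$. In a basis of an infinite direct sum of copies of it, any countably infinite subset can be enlarged to a countable subset whose span is stable under $R$.

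(b) Apply Theorem \ref{extension} to $\Lambda$ and to $\Lambda[\tau^{-1}]/\Lambda$. The latter is filtered by copies of $\Lambda/\tau\Lambda$, so it has projective dimension at most $1$.
\end{proof}

The functor $\natural$ is exact and fully faithful on finite-dimensional modules, and $N_\lambda^\natural=R/(f-\lambda)R$. Hence $\mathcal C_\lambda$ is equivalent to a full abelian subcategory of finite-dimensional $\Lambda$-modules, with which we identify it. In particular its objects have finite length. Let $B_1,\dots,B_r$ be the distinct composition factors of $N_\lambda$ in $\mathcal C_\lambda$, and $m_1,\dots,m_r$ their multiplicities. Then $\Hom(B_i,B_j)$ is $\F$ if $i=j$ and is $0$ otherwise. If $\lambda\notin\cE$, then $N_\lambda$ is simple and $d_\lambda=1$.

\begin{lemma}\label{indices}
If $f-\lambda$ is Fredholm on an $R$-module, then $d_\lambda$ divides its index. Each $m_i$ is the index of $f-\lambda$ on some $R$-module of at most countable dimension.
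\end{lemma}

\begin{proof}
Denote by $h^0(Y,U)$ and $h^1(Y,U)$ the kernel and cokernel of the pencil of $Y$ on $U$. For $Y=N_\lambda$, they are those of $f-\lambda$. A short exact sequence of modules $Y$ gives a six-term exact sequence.

Fix $U$, and consider the modules $Y$ for which $h^0$ and $h^1$ are finite-dimensional. The image of a map $Y\to Y'$ between two of them is again one of them, because its $h^0$ embeds in that of $Y'$ and its $h^1$ is a quotient of that of $Y$. The same then holds for the kernel and the cokernel. So, if $f-\lambda$ is Fredholm on $U$, each $B_i$ has an index, and the index of $f-\lambda$ is the sum of these indices weighted by the $m_i$.

For the second statement we use universal extensions. Let $Q_j$ be the image under $J$ of the $\F$-dual of $B_j$. Then $h^0(B_j,U)=\Hom_R(Q_j,U)$ and $h^1(B_j,U)=\Ext^1_R(Q_j,U)$. By Lemma \ref{full}, $\Hom_R(Q_i,Q_j)$ is $\F$ if $i=j$ and is $0$ otherwise.

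Put $U_0:=Q_i$. Let $U_{n+1}$ be the tautological extension of $\bigoplus_jQ_j\otimes\Ext^1_R(Q_j,U_n)$ by $U_n$. Its connecting maps are bijective. So the inclusion $U_n\subset U_{n+1}$ induces a bijection on $\Hom_R(Q_j,-)$ and the zero map on $\Ext^1_R(Q_j,-)$. On the union $U$, all the $h^1(B_j,U)$ vanish, and $h^0(B_j,U)$ has dimension $1$ for $j=i$ and $0$ otherwise. Hence $f-\lambda$ has index $m_i$ on $U$.
\end{proof}

\subsection{Proofs of Theorems \ref{indextheo} and \ref{shifttheo}}

Let $\lambda\in\cE$ and $\Sigma\subset\{1,\dots,c-1\}$. Consider the values $v$ of $f$, on spaces of at most countable dimension, for which $\lambda$ is a B-Fredholm point with $\Sigma(v,\lambda)\subset\Sigma$. Their indices at $\lambda$ form a set that is closed under addition and contains $m$ and $-m$, by Lemma \ref{supply}. It is therefore a nonzero subgroup of $\Z$, and we let $d(\lambda,\Sigma)$ be its positive generator. For all the other pairs, we put $d(\lambda,\Sigma):=1$.

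By Lemma \ref{indices}, $d(\lambda,\emptyset)=d_\lambda$, and hence $d(\lambda,\Sigma)$ divides $d_\lambda$. The condition in Theorem \ref{indextheo} is necessary by Lemma \ref{invariance}.

Conversely, let $u$ satisfy that condition. If $u$ is algebraic, then $V^u$ is a direct sum of cells $C_j(\lambda)$ of finitely many types. We remove those of finite multiplicity by Remark \ref{finiterem}, and we apply Lemma \ref{supply}(a).

Assume now that $u$ is not algebraic. By Remark \ref{finiterem} and Theorem \ref{localglobal}, it suffices to turn the germ of $u$ at each $\lambda\in\cE$ into the germ of a value, by adding and removing finitely many cells $C_j(\lambda)$. These operations do not alter the germs at other points. First, we remove all the cells of size $j<c$ for which $n_j$ is finite. Note that adding $C_c(\lambda)$ increases both $\alpha_{c-1}$ and $\beta_{c-1}$ by one.

\noindent\textbf{Case 1.} One of $\alpha_{c-1}$ and $\beta_{c-1}$ is infinite.\\
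By adding cells of size $c$, we can assume that each of them is infinite or a multiple of $m$. The germ is then that of a direct sum of modules from Lemma \ref{supply}.

\noindent\textbf{Case 2.} Both are finite.\\
Then $\lambda$ is a B-Fredholm point and $\Sigma:=\Sigma(u,\lambda)\subset\{1,\dots,c-1\}$. By assumption, there is a value $v$ with the same index at $\lambda$ and with $\Sigma(v,\lambda)\subset\Sigma$. The last two entries of its germ are finite. We add to $v$ the modules $C_j(\lambda)^{(\N)}$ for $j\in\Sigma$, and equally many copies of the two modules from Lemma \ref{supply}(b). In this way $\Sigma(v,\lambda)=\Sigma$, and $\alpha_{c-1}$ is at least as large for $v$ as for $u$. Adding finitely many cells of size at most $c$ to $u$ now makes the two germs equal.

This proves Theorem \ref{indextheo}. In Theorem \ref{shifttheo}, (i) obviously implies (ii). Since the shift has index $-1$ at every point, (ii) implies (iii) by Proposition \ref{compositeprop} and Theorem \ref{indextheo}. Finally, (iii) implies (i) by Theorem \ref{indextheo}. \qed

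\section{Finitely presented modules}\label{fpsec}

\subsection{Degree estimates}

The degree of a row is the greatest degree of its entries, and we agree that $\deg0=0$. We recall Cohn's weak algorithm \cite{Cohn}. Assume that the leading forms of finitely many nonzero rows over $R$ are left dependent. By stripping first letters from a homogeneous relation, one sees that one of these forms is a left combination of the others. An elementary operation then lowers the degree of one row or makes it zero. So elementary operations lead to rows whose nonzero members have left independent leading forms.

\begin{lemma}\label{distortion}
Let $\Theta$ be a matrix over $R$ with left independent rows. There is a constant $\gamma$ such that $\deg\eta\leq\deg(\eta\Theta)+\gamma$ for every right $\Lambda$-module $Y$ and every row $\eta$ with entries in $Y^\natural$.
\end{lemma}

\begin{proof}
Multiplication by a fixed invertible matrix changes degrees by a bounded amount. So we can assume that the rows $\theta_i$ of $\Theta$ have independent leading forms. Put $k:=\max_i(\deg\eta_i+\deg\theta_i)$. If $k>\max_i\deg\theta_i$, the $\eta_i$ for which the maximum is reached have positive degree. Since $\gr Y^\natural$ is free in positive degrees, $\deg(\eta\Theta)=k$.
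\end{proof}

Let $U$ be a finitely presented left $R$-module, presented by independent rows. An $R$-linearly independent family $(v_1,\dots,v_r)$ in $U$ is given by rows that are independent together with the relations. For $T=Y^\natural$, Lemma \ref{distortion} therefore yields the following statement, with $\gamma$ independent of $Y$ and $k$:
\begin{equation}\label{dist}
\begin{gathered}
\text{if $\textstyle\sum_i\eta_i\otimes v_i\in T\otimes_RU$ is a combination of the generators of $U$}\\
\text{with coefficients in $T_k$, then $\eta_i\in T_{k+\gamma}$ for all $i$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{indep}
Let $U$ be a finitely presented left $R$-module.
\begin{enumerate}[(a)]
\item Every $P$-submodule of $U$ of finite rank is finitely generated.
\item If $v_1,\dots,v_r\in U$ are independent over $P$, then $f^{k_1}v_1,\dots,f^{k_r}v_r$ are independent over $R$ for some integers $k_1,\dots,k_r$.
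\end{enumerate}
\end{lemma}

\begin{proof}
Present $U$ by rows with independent leading forms, and filter it by the degree. There is $k_0$ such that $\mathfrak X\otimes\gr_kU\to\gr_{k+1}U$ is bijective for $k\geq k_0$. Let $\bar f$ be the leading form of $f$ and $\delta$ its degree.

(a) Let $k\geq k_0+\delta$, and let $U'$ be the $P$-module generated by the elements of degree at most $k$. It suffices to prove that $U/U'$ is torsion-free. The leading form of an element of $U'$ of degree greater than $k$ is $\bar f^jw$, with $j\geq1$ and $k-\delta<\deg w\leq k$. Assume that $(f-\lambda)y\in U'$, where $y\notin U'$ has least degree in its coset. Then $\deg y>k$, and the leading form of $y$ is of the type $\bar f^{j-1}w$. So its degree can be lowered modulo $U'$, which is absurd.

(b) Since $v_1$ is not a torsion element, some $y=f^kv_1$ has degree at least $k_0$. Then $Ry$ is free. By induction on $r$, it suffices to prove that $v_2,\dots,v_r$ remain independent over $P$ in $U/Rf^ny$ for large $n$.

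By (a), we can choose $\lambda\neq0$ with $\tau(\lambda)\neq0$, such that $f-\lambda$ is injective on $U$ and the $v_i$ are linearly independent in $U/(f-\lambda)U$. Put $T:=N_\lambda^\natural=R/(f-\lambda)R$. As $\tau(\lambda)\neq 0$, we have $\Hom_\Lambda(N,N_\lambda)=\F$. By Lemma \ref{full}(b), the torsion elements of $T=\Hom_R(N^\natural,T)$ for right multiplication by $f$ are the scalars. So if $\eta\in T$ is not a scalar, one of $\eta,\eta f,\dots,\eta f^m$ lies outside $T_0$, whence $\deg(\eta f^n)\geq n-m$.

Suppose that $af^ny=\sum_{i\geq2}q_i(f)v_i$, where $a\in R$, the $q_i\in P$ are not all zero, and $\max_i\deg q_i$ is minimal. Let $\eta$ be the class of $a$ in $T$. In $T\otimes_RU=U/(f-\lambda)U$ we get $\eta f^n\otimes y=\sum_iq_i(\lambda)v_i$. By \eqref{dist}, $\deg(\eta f^n)$ is bounded by a constant that depends only on $U$, $y$ and the $v_i$. For large $n$, it follows that $\eta$ is a scalar. Then $\eta\lambda^{n+k}v_1=\sum_{i\geq2}q_i(\lambda)v_i$ in $U/(f-\lambda)U$, so $\eta$ and all the $q_i(\lambda)$ vanish. We can then cancel $f-\lambda$ in the relation, contradicting minimality.
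\end{proof}

\subsection{The separation lemma}

Let $B$ be a simple right $\Lambda$-module and $T:=B^\natural$. For a left $\Lambda$-module $X$ and $k\geq 1$, denote by $\Phi_k(X)$ the image of $T_k\otimes e_0X$ in $T\otimes_RJ(X)$. The map $\Psi$ raises the degree in $T$ by exactly one on elements of positive degree. A map $\nu:W\to X$ induces a map $T\otimes_RJ(W)\to T\otimes_RJ(X)$, which we also denote by $\nu$. For a subspace $W_1$ of $e_0W$, put $W_1^+:=W_1+\sum_{i\geq0,\,j\geq1}a_ib_jW_1$.

\begin{lemma}\label{reduce}
Let $\xi\in T\otimes_RJ(W)$ be represented in $T_k\otimes W_1$, with $k\geq2$. Let $\nu:W\to X$ be $\Lambda$-linear and injective on $W_1^+$. If $\nu\xi\in\Phi_{k-1}(X)$, then $\xi$ is represented in $T_{k-1}\otimes W_1^+$.
\end{lemma}

\begin{proof}
Write the term of degree $k$ of the representative as $\sum_{j\geq1}\eta_jx_j$, with $\eta_j\in\gr_{k-1}T\otimes W_1$. Put $\kappa:=\sum_jb_j\eta_j$. The assumption on $\nu\xi$ gives $\kappa'\in\gr_{k-1}T\otimes e_1X$ with $\nu\eta_j=a_j\kappa'$ for all $j\geq1$. By Lemma \ref{split}, $\kappa'=\nu\kappa$. Hence $\nu(\eta_j-a_j\kappa)=0$, and so $\eta_j=a_j\kappa$. It remains to subtract the image under $\Psi$ of a lift of $\kappa$ to $T_{k-1}\otimes\sum_jb_jW_1$.
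\end{proof}

The main point of the next result is its uniformity in $B$.

\begin{lemma}[Separation lemma]\label{separation}
Let $W$ be a finitely generated left $\Lambda$-module, $U$ a finitely presented $R$-module, and $\rho:J(W)\to U$ an $R$-linear map. Assume that every $\varphi\in\Hom_\Lambda(\omega,W)$ with $\rho\circ J(\varphi)=0$ is a torsion element. Then $W$ has a finite-dimensional subspace $W_*$ with the following property.

Let $\nu:W\to X$ be $\Lambda$-linear and injective on $W_*$. Let $B$ be simple, and let $\xi\in B^\natural\otimes_RJ(W)$ satisfy
$$\rho\xi=0,\qquad\nu\xi\in\Phi_1(X),\qquad(\tau-\tau_B)\,\nu\xi=0 .$$
Then $\xi$ is a torsion element, for the action of $Z$ through $W$.
\end{lemma}

\begin{proof}
The constants and the finite-dimensional spaces $W_i$ below do not depend on $\nu$, $B$ or $\xi$. Put $T:=B^\natural$.

\noindent\textbf{Step 1.} Choose a submodule $W'\simeq N'^r$ of finite codimension in $W$. Let $v_1,\dots,v_r$ be the images under $\rho$ of the standard basis of $J(W')=R^r$. A nontrivial relation $\sum q_i(f)v_i=0$ would give an injective map $q:N'\to W'$ with $\rho\circ J(q)=0$. Composing it with a nonzero map $\omega\to N'$ would contradict our assumption. So the $v_i$ are independent over $P$. By Lemma \ref{indep}, after replacing $W'$ with $\bigoplus_it^{k_i}N'$, we may assume that they are independent over $R$.

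\noindent\textbf{Step 2.} Let $k\geq1$ be minimal such that $\xi\in\Phi_k(W)$. Split $e_0W=W_1\oplus e_0W'$, and write $\xi$ as the sum of an element $\xi_1$ represented in $T_k\otimes W_1$ and of the image of some $\eta\in T\otimes_RJ(W')=T^r$. Then $\rho\eta=-\rho\xi_1$. By \eqref{dist}, $\deg\eta$ is at most $k$ plus a constant. Hence $\xi$ is represented in $T_{k+\gamma}\otimes W_2$, for a constant $\gamma$ and a fixed space $W_2$.

Applying Lemma \ref{reduce} $\gamma$ times with the identity of $W$, we find that $\xi$ is represented in $T_k\otimes W_3$. We require $W_*\supset W_3^+$. If $k\geq2$, Lemma \ref{reduce} applied to $\nu$ contradicts the minimality of $k$. So $k=1$.

\noindent\textbf{Step 3.} The element $\xi':=(\tau-\tau_B)\xi$ has a representative $\zeta\in T_1\otimes W_4$, with $W_4:=W_3+\tau W_3$. Since $\nu\xi'=0$, we have $\nu\zeta=\Psi(\kappa)$ for some $\kappa\in T_0\otimes e_1X$.

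In bases of $T_0$ and $T_1$, the map $\Psi$ is given by a block matrix $\Psi_B$ whose blocks are linear combinations of the $a_j$. As $\dim B\leq m$, this is a matrix over $P$ of bounded size and of degree at most $1$. By Cramer's rule, there is a square matrix $\Xi_B$ over $P$, of bounded degree, whose kernel over $K$ is the image of $\Psi_B$ over $K$. After multiplication by $\tau$, its $m\times m$ blocks lie in $\Lambda$.

Then $\Xi_B\zeta\in T_1\otimes W_5$ for a fixed space $W_5$, and $\nu(\Xi_B\zeta)=\Xi_B\Psi_B\kappa=0$. Taking $W_*:=W_3^++W_5$, we get $\Xi_B\zeta=0$. The $\Mat_m(K)$-module $W\otimes_Z\F(\tau)$ is a direct sum of copies of $K^m$. So $p\zeta$ is in the image of $\Psi_B$ for some nonzero $p\in Z$, which means that $p\xi'=0$.
\end{proof}

\section{Proof of the extension theorem}\label{extsec}

\subsection{Partial complements}

Let $G$ be a countably generated left $\Lambda$-module of projective dimension at most $1$. Put
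$$G':=\omega\otimes_\Lambda G,\qquad E:=I(G)\oplus I(\Lambda)^{(\N)}=J(G')\oplus I(\Lambda)^{(\N)} .$$

By \eqref{unitY}, the left module $S/\Lambda$ is flat, and $Y\otimes_\Lambda(S/\Lambda)$ is a torsion-free right module for every $Y$. Let $h:F_1\to F_0$ be a projective resolution of $G$. Since $\Mat_m(K)$ is semisimple, $h$ remains injective after tensoring with any torsion-free right module. Hence $Y\otimes_\Lambda(S/\Lambda)\otimes_\Lambda h$ is injective for every $Y$. It follows that the unit $G\to S\otimes_\Lambda G$ is injective and that its cokernel $(S/\Lambda)\otimes_\Lambda G$ is flat. We regard $G$ as a submodule of $L(E)$. Then $H:=L(E)/G$ is flat.

We shall construct a submodule of $E$ whose image under $L$ is complementary to $G$.

\begin{Def}
A \textbf{partial complement} is an $R$-linear map $\Omega\to E$, with $\Omega=I(\Lambda^n)$ for some $n\geq0$, such that $B\otimes_\Lambda L(\Omega)\to B\otimes_\Lambda H$ is injective for every simple $B$.
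\end{Def}

Since $L(\Omega)$ and $H$ are flat, the injectivity extends to all finite-dimensional $B$, by induction on the length. As $L(\Omega)$ is free over $Z$, the map $L(\Omega)\to H$ is itself injective. So we may view $\Omega$ as a submodule of $E$. The module
$$H_\Omega:=L(E)/(G\oplus L(\Omega))$$
satisfies $\Tor_1^\Lambda(B,H_\Omega)=0$ for all simple $B$. In particular it is torsion-free.

For a finitely generated submodule $A$ of $G$, let $A'$ be the image of $\omega\otimes_\Lambda A$ in $G'$. For $s\geq0$, put $E_{A,s}:=J(A')\oplus I(\Lambda)^s$. These are finitely presented submodules of $E$, with union $E$, and $E/E_{A,s}\simeq I(G/A)\oplus I(\Lambda)^{(\N)}$.

\begin{lemma}\label{free}
For every partial complement $\Omega$, the module $H_\Omega$ is free.
\end{lemma}

\begin{proof}
Let $M\subset H_\Omega$ be a $Z$-submodule of finite rank. Choose $E_0=E_{A,s}$ that includes $\Omega$, and such that the image of $L(E_0)$ contains a maximal independent subset of $M$. Put $U:=E_0/\Omega$.

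Let $y\in L(E)$ represent an element of $M$. Its class in $L(E/E_0)=LI(G/A)\oplus S^{(\N)}$ is torsion modulo the image of $G/A$. By Lemma \ref{full}(b), this class comes from $\Hom_\Lambda(\omega,\omega\otimes_\Lambda G/A)$. By (Z1), $zy\in G+L(E_0)$. So $zM$ is included in the image of $L(U)\to H_\Omega$.

The kernel of this last map is $G\cap L(E_0)$, which is the kernel of $G\to LI(G/A)$. By (Z1) it has finite rank. Hence the inverse image $M'$ of $zM$ in $L(U)$ has finite rank. By \eqref{sandwich}, multiplication by $\tau$ on $L(U)$ factors through $U^m$. Lemma \ref{indep}(a) then shows that $\tau M'$ is finitely generated. So is its image $\tau zM\simeq M$. By Lemma \ref{projcrit}, $H_\Omega$ is projective.

Taking $G=\Lambda$ and $\Omega=0$, we see that $S/\Lambda$ is projective, so $\Lambda$ is a direct summand of $S$. In general, $H_\Omega$ has a direct summand $S^{(\N)}$, and hence a direct summand $\Lambda^{(\N)}$. Being projective and countably generated, it is free by the Eilenberg swindle.
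\end{proof}

\subsection{Enlarging a partial complement}

We now assume that no nonzero element of $Z$ annihilates $G$. By (Z1), the same holds for $G'$. This assumption is used only in the next lemma.

\begin{lemma}\label{generic}
Let $W'\subset\omega^n$ and $W''\subset G'$ be finite-dimensional subspaces. There is a $\Lambda$-linear map $\mu:\Lambda^n\to G$ such that $\omega\otimes\mu$ is injective on $W'$ and maps it to a space that meets $W''$ trivially.
\end{lemma}

\begin{proof}
Embed $\omega^n$ in $N'^{mn}$, and compose with $(y_i)\mapsto\sum_it^{il}y_i$ for a large $l$. This gives a $\Lambda$-linear map $\iota:\omega^n\to N'$ that is injective on $W'$. Choose $k$ greater than the degrees of all the columns in $\iota(W')$.

Since $\Lambda$ includes $\tau\Mat_m(P)\simeq N'^m$, the $P$-module $z\Hom_\Lambda(N',G')$ has zero annihilator. So it contains elements $\theta$ that are not annihilated by any nonzero polynomial of degree below a prescribed bound. If $\theta$ vanishes on a column with an entry $q$, then it vanishes on $\tau qN'$. Hence we can choose $\theta$ injective on the columns of degree less than $k(1+\dim W'')$.

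The spaces $\theta(t^{ik}\iota(W'))$, for $0\leq i\leq\dim W''$, are then independent. So one of them meets $W''$ trivially. The corresponding map $\theta\circ t^{ik}\circ\iota$ belongs to $z\Hom_\Lambda(\omega^n,G')$. By (Z1), it has the form $\omega\otimes\mu$.
\end{proof}

\begin{lemma}\label{step}
Let $\Omega$ be a partial complement and $y\in L(E)$. There is a partial complement $\Omega'\supset\Omega$ such that $y\in G+L(\Omega')$.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, there is a map $\sigma:\Lambda^n\to L(E)$ that induces a split injection $\Lambda^n\to H_\Omega$ whose image contains the class of $y$. We use the same letter for the adjoint map $J(\omega^n)=I(\Lambda^n)\to E$. Choose $E_0=E_{A,s}$ that includes $\Omega$ and the image of $\sigma$. Put
$$U:=E_0/\Omega,\qquad W:=A'\oplus\omega^n,$$
and let $\rho:J(W)\to U$ be given by the inclusion of $J(A')$ and by $\sigma$.

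Let $\varphi:\omega\to W\subset\omega\otimes_\Lambda(G\oplus\Lambda^n)$ satisfy $\rho\circ J(\varphi)=0$. By (Z1), $z\varphi=\varphi_x$ for some $x\in G\oplus\Lambda^n$, and $x$ is mapped to zero in $L(E/\Omega)$. But $G\oplus\Lambda^n\to L(E/\Omega)$ is injective, so $z\varphi=0$. Hence Lemma \ref{separation} applies and provides a space $W_*$. By Lemma \ref{generic}, we can choose $\mu:\Lambda^n\to G$ such that
$$\nu:=(\text{inclusion},\ \omega\otimes\mu):W\to G'$$
is injective on $W_*$.

Let $\Omega':=\Omega\oplus I(\Lambda^n)$, where the second summand is mapped to $E$ by $\sigma-I(\mu)$. Then $y\in G+L(\Omega')$. It remains to prove that $\Omega'$ is a partial complement.

Let $B$ be simple and $T:=B^\natural$. In view of \eqref{restrict}, we consider $\xi_1\in T\otimes_R\Omega$ and $\xi_2\in T\otimes_RJ(\omega^n)=(B\otimes_\Lambda S)^n$ such that, in $T\otimes_RE$,
\begin{equation}\label{relation}
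\xi_1+\sigma\xi_2=I(\mu)\xi_2+\chi,
\end{equation}
where $\chi$ is in the image of $B\otimes_\Lambda G$. We must prove that $\xi_1$ and $\xi_2$ vanish.

For $b\in B$, the element $b\otimes1$ of $B\otimes_\Lambda S=T\otimes_RJ(\omega)$ is annihilated by $\tau-\tau_B$. That element of $Z$ acts injectively on $\omega$, so $b\otimes1\in\Phi_1(\omega)$ by Lemma \ref{reduce}. The element $\chi$ is a sum of images of such elements under maps $\varphi_x$ with $x\in G$. Hence $\chi\in\Phi_1(G')$ and $(\tau-\tau_B)\chi=0$.

Now compute $\xi_1+\sigma\xi_2$ in $T\otimes_RE_0$. By \eqref{relation}, its component on the direct summand $T\otimes_RI(\Lambda)^s$ is zero. So it is an element $\zeta$ of $T\otimes_RJ(A')$. For $\xi:=(\zeta,-\xi_2)\in T\otimes_RJ(W)$, we get $\rho\xi=0$ and $\nu\xi=\chi$. By Lemma \ref{separation}, $\xi_2$ is a torsion element. By \eqref{unitY}, it belongs to $B^n=B\otimes_\Lambda\Lambda^n$.

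Therefore $I(\mu)\xi_2$ is in the image of $B\otimes_\Lambda G$, and $\xi_1+\sigma\xi_2$ vanishes in $B\otimes_\Lambda H$. Since $\Lambda^n\to H_\Omega$ is split injective, $\xi_2=0$. Since $\Omega$ is a partial complement, $\xi_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Start from the partial complement $0$, and apply Lemma \ref{step} successively to the members of a countable generating set of $L(E)$. The union $\Omega_\infty$ of the resulting partial complements satisfies $L(E)=G\oplus L(\Omega_\infty)$. Hence $L(E/\Omega_\infty)\simeq G$. The last statement follows from \eqref{restrict}.
\end{proof}

The proofs of Theorems \ref{indextheo}, \ref{shifttheo} and \ref{localglobal} are now complete.

\section{Special polynomials}\label{specialsec}

\begin{cor}
If the leading homogeneous component of $f$ is irreducible, then every non-algebraic endomorphism of $V$ is a value of $f$, and every endomorphism of $V$ is an essential value of $f$. This applies to every nonzero Lie polynomial.
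\end{cor}

\begin{proof}
Every $f-\lambda$ is irreducible, so $f$ is not composite and $\cE$ is empty. The conclusion follows from Theorems \ref{localglobal} and \ref{shifttheo}. If $h$ is a nonzero homogeneous Lie polynomial, then $R/(h)$ is an enveloping algebra, hence a domain. It follows that $h$ is not a product of two polynomials of smaller degree.
\end{proof}

\begin{cor}\label{homog}
Let $f$ be homogeneous and not a proper power. Then every non-algebraic automorphism of $V$ is a value of $f$. Moreover, $u\in\End(V)$ is an essential value of $f$ unless $0$ is a B-Fredholm point of $u$ and $d_0$ does not divide $\ind u$.
\end{cor}

\begin{proof}
The leading form of a composite polynomial is a proper power, so $f$ is not composite. The finite set $\cE$ is stable under multiplication by nonzero scalars, so $\cE\subset\{0\}$. The germ of an automorphism at $0$ is that of the zero module. We conclude by Theorems \ref{localglobal} and \ref{indextheo}.
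\end{proof}

\begin{ex}
Every positive integer $d$ occurs as an obstruction. Let $f=x_1^dx_2^dx_1^d$. If $f(u_1,u_2)$ is Fredholm, then $u_1$ and $u_2$ are Fredholm, and $d$ divides the index. The index $-d$ is obtained when $u_1=\id$ and $u_2$ is the shift. Hence $d_0=d$. By Theorem \ref{indextheo} and Corollary \ref{homog}, a Fredholm endomorphism is an essential value of $f$ if and only if its index is a multiple of $d$.
\end{ex}

\begin{ex}
The integer $d_\lambda$ is not, in general, the greatest common divisor of the multiplicities of the irreducible factors of $f-\lambda$. Let $f=x_1^2x_2^2$. Choose an injective $u_2$ whose image has infinite codimension, and write $V=\im u_2^2\oplus V'$. If $u_1$ maps $\im u_2^2$ bijectively onto $V'$, then its restriction to $V'$ can be chosen so that $u_1^2u_2^2$ is any prescribed endomorphism. Hence $d_0=1$.
\end{ex}

\end{document}
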